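\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}

\begin{document}

\title{Existence, depth and shape of curved oblique solitons in a decaying polariton flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary dark solitons on a smooth two-dimensional flow are studied within the damped Gross-Pitaevskii equation. We derive an equation for the soliton line and prove that, for weak damping, it is necessary and sufficient for the existence of exact solutions carrying a soliton along this line. The solutions are constructed in a region whose length and width are both of the order of the decay length. For polaritons leaving a pumped region, the ratio of the soliton velocity to the sound velocity was supposed to be constant [A.~M.~Kamchatnov and S.~V.~Korneev, arXiv:1111.4170]. We show that this fails at the leading order: oblique solitons always become shallower downstream. Sharp bounds for this change are found in closed form, and the soliton's shape and its point of transition to convective instability are corrected.
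\end{abstract}

\maketitle

{\it 1. Introduction.}
Light emitted by a microcavity reveals both the density and the phase of the polariton condensate inside it. This has made it possible to observe oblique dark solitons behind obstacles and to follow their depth and phase jump along the flow \cite{amo,grosso}. Polaritons decay, so these solitons lie on a background whose density changes by a large factor over their length.

For a uniform flow without losses, the oblique soliton is a straight exact solution of the Gross-Pitaevskii (GP) equation \cite{egk}. Its snake instability is only convective if the flow is fast enough \cite{kp,kkpla,hi}. The decaying flow was treated by Kamchatnov and Korneev \cite{kk}. They found the background in the hydraulic approximation and supposed that the soliton velocity $V$ stays proportional to the local sound velocity. From this they obtained the soliton's shape and its region of convective instability. The supposition was supported by comparing the position of the line with a simulation, but it was not derived.

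Adiabatic equations are known for one-dimensional dark solitons subject to losses \cite{ky}, traps \cite{ba,kop} and non-uniform flows \cite{ik}; see also the recent mathematical work \cite{hm}. Curved solitons have been described by contour dynamics and related formal reductions \cite{mss,ssok,kwcf,kam}. To our knowledge, these works give neither the law for a stationary soliton in a decaying two-dimensional flow nor a proof that such curved solitons exist. In this Letter we obtain both, for an arbitrary analytic hydraulic flow. We then apply the law to the flow of Ref.~\cite{kk}, where the supposed proportionality turns out to hold only in the hypersonic limit.

{\it 2. Theoretical model.}
We use the model of Ref.~\cite{kk},
\begin{equation}
i\psi_t+\tfrac12\Delta\psi-|\psi|^2\psi=U\psi-i\ga\psi ,
\end{equation}
away from the pump and the obstacle. In that paper $U=0$ there, but we allow a potential depending on the slow coordinates $(X,Y)=\ga(x,y)$. A stationary state $\psi e^{-i\mu_0t}$ obeys
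\begin{equation}\label{gp}
\Delta\psi=2(|\psi|^2-\mu-i\ga)\psi,\qquad \mu=\mu_0-U .
\end{equation}
The background is a solution $\rho_b>0$, ${\bf u}=\nabla\Phi$ of the hydraulic equations in the slow coordinates,
\begin{equation}\label{hyd}
\rho_b+\tfrac12{\bf u}^2=\mu,\qquad \nabla\cdot(\rho_b{\bf u})=-2\rho_b .
\end{equation}
We assume that $\rho_b$, $\Phi$ and $\mu$ are real-analytic.

Let $\Gamma$ be a simple analytic arc $X+iY=z(S)$, $|S|\le L$, with $z'=e^{i\theta(S)}$. Primes denote $d/dS$. Near $\Gamma$ we introduce conformal coordinates by $X+iY=z(S+iZ)$. Their metric factor is
\begin{equation}
h=|z'(S+iZ)|^2=1-2\theta'Z+O(Z^2).
\end{equation}
On $\Gamma$ we put $n=\rho_b$, $T=\Phi_S$ and $V=-\Phi_Z$. Thus $T$ is the flow velocity along the line, and $V$ is the velocity with which a soliton must move through the fluid to stay on it. We assume that
\begin{equation}\label{ass}
T\neq0,\qquad 0<V<\sqrt n .
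\end{equation}
In terms of $\xi=Z/\ga$, $\psi=ae^{i\phi}$, $J=-a^2\phi_\xi$ and $W=\ga\phi_S$, Eq.~(\ref{gp}) becomes
\begin{gather}
a_{\xi\xi}+\ga^2a_{SS}=F\equiv a\Big[W^2+\frac{J^2}{a^4}+2h(a^2-\mu)\Big],\label{amp}\\
J_\xi=\ga[(a^2W)_S+2ha^2],\quad W_\xi=-\ga(J/a^2)_S .\label{cons}
\end{gather}
The background fields $a_b=\sqrt{\rho_b}$, $J_b=-\rho_b\Phi_Z$ and $W_b=\Phi_S$ are functions of $S$ and $Z$. They satisfy Eqs.~(\ref{cons}) and $F=0$.

For $\ga=0$ there is the soliton $J=nV$, $W=T$, $a=A(S,\xi)$, where
\begin{equation}\label{sol}
A^2\equiv\rho=n-\frac{\ka^2}{\cosh^2\ka\xi},\qquad \ka^2=n-V^2 .
\end{equation}
Its relative depth is $1-v^2$ and its phase jump is $\Theta=2\arccos v$, where $v=V/\sqrt n$. We write $B=A-\sqrt n$. The deviation of a solution from the background carrying this soliton is measured by
\begin{equation}\label{err}
\begin{split}
\mathcal E=\sup\big\{&|a-a_b-B(S,\xi-\zeta)|\\
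&+|J-J_b|+|W-W_b|\big\}.
\end{split}
\end{equation}
The supremum is taken over the tube $|S|\le L$, $|Z|\le\delta$, with $\delta$ independent of $\ga$. The displacement $\zeta(S)$ may depend on $\ga$, but it and its first two derivatives must stay bounded.

Our main result concerns the equation
\begin{equation}\label{law}
\boxed{(VT)'+2V+\tfrac23(\mu+T^2)\,\theta'=\mu_Z\quad\text{on }\Gamma .}
\end{equation}

(i) {\it If Eq.~(\ref{gp}) has solutions in the tube with $\mathcal E=o(\sqrt\ga)$ for a sequence $\ga\to0$, then Eq.~(\ref{law}) holds.}

(ii) {\it If Eq.~(\ref{law}) holds, then there are $\delta,\ga_0,C>0$ such that for every $0<\ga<\ga_0$ Eq.~(\ref{gp}) has an exact solution in the tube with $\zeta=0$ and $\mathcal E\le C\ga$.}

In the original units the tube has length $2L/\ga$ and width of order $\delta/\ga$. No smallness of $L$ is required.

{\it 3. Equation of the soliton line.}
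Substitute $a=A+\ga a_1$, $J=nV+\ga J_1$ and $W=T+\ga W_1$ into Eqs.~(\ref{amp}) and (\ref{cons}). At first order,
\begin{gather}
J_{1\xi}=(\rho T)_S+2\rho,\qquad W_{1\xi}=-(nV/\rho)_S,\label{first}\\
\begin{split}
\mathcal La_1=f_1\equiv{}&2nVJ_1/A^3+2TAW_1\\
&-4\theta'\xi A(\rho-\mu)-2\mu_Z\xi A .
\end{split}\label{f1}
\end{gather}
Here $\mathcal L=\prt_\xi^2-F_a$, with $F_a$ evaluated on the soliton. Since $\mathcal LA_\xi=0$, a polynomially bounded $a_1$ requires that $\mathcal M=\int f_1A_\xi\,d\xi$ vanish. Integration by parts gives
\begin{equation}\label{M}
\begin{split}
\mathcal M=\int(n-\rho)\Big[&\frac V\rho J_{1\xi}+TW_{1\xi}\\
&-\theta'(\rho+n-2\mu)-\mu_Z\Big]d\xi .
\end{split}
\end{equation}
We need the integrals
\begin{gather*}
\int(n-\rho)\,d\xi=2\ka,\qquad \int(n-\rho)^2d\xi=\tfrac43\ka^3,\\
V\!\int\frac{n-\rho}{\rho}\,d\xi=\Theta,\qquad
V\!\int\frac{(n-\rho)^2}{\rho}\,d\xi=P ,
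\end{gather*}
where $P=n\Theta-2\ka V$ is the soliton's momentum. It satisfies $P'=\Theta n'-4\ka V'$.

Because $2\mu=2n+V^2+T^2$, the last two terms of Eq.~(\ref{M}) contribute $2\ka[\frac23(\mu+T^2)\theta'-\mu_Z]$. By Eq.~(\ref{first}), the first two contribute
\[
2\ka V(T'+2)-\frac{T\Theta}{V}(nV)'+VT\!\int\!\Big(\frac{n^2}{\rho^2}-1\Big)\rho_S\,d\xi .
\]
Differentiating the definition of $P/V$ shows that the last integral equals $2n'\Theta/V-(P/V)'$. The second and third terms therefore add up to $T(n'\Theta-P'-2\ka V')=2\ka TV'$. Hence
\begin{equation}\label{M2}
\mathcal M=2\ka\big[(VT)'+2V+\tfrac23(\mu+T^2)\theta'-\mu_Z\big].
\end{equation}
This calculation holds for any $V(S)$ and $T(S)$, with $n$ fixed by the Bernoulli relation.

To prove (i), take $A$ at the shifted argument $\xi-\zeta$. The differences $a-A$, $J-nV$ and $W-T$ are then bounded by $o(\sqrt\ga)+C\ga|\xi|$. Multiply Eq.~(\ref{amp}) by $g(S)A_\xi$, where $g$ is smooth and vanishes near $S=\pm L$, and integrate over the tube. A smooth cutoff near $|Z|=\delta$ produces only exponentially small errors.

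After two integrations by parts, the term $\ga^2a_{SS}$ contributes $O(\ga^2)$. Terms quadratic in the differences and in $\ga\xi$ contribute $o(\ga)$, because $A_\xi$ decays exponentially. The terms linear in $a-A$ cancel, because $\mathcal LA_\xi=0$.

In the terms linear in $J-nV$ and $W-T$ we integrate by parts as in Eq.~(\ref{M}) and use the exact Eqs.~(\ref{cons}), which supply a factor $\ga$. Once $\prt_S$ is moved onto the test functions, we may replace $(a,J,W)$ by $(A,nV,T)$ with a total error $o(\ga)$. The extra terms proportional to $\zeta$ and $\zeta'$ have integrands odd in $\xi-\zeta$ and vanish. Dividing by $\ga$ and letting $\ga\to0$, we obtain $\int g\mathcal M\,dS=0$ for every $g$. This proves (i).

As a check, consider a fast flow along $x$, with $T\simeq u$, $\mu\simeq u^2/2$ and $V\simeq u\theta$. In the time $\tau=S/u$, Eq.~(\ref{law}) reduces to $2V_\tau+2V=\mu_Z$. This contains the doubled mass of a trapped soliton \cite{ba,kop}. For $U=0$ it gives the one-dimensional decay law $V\propto e^{-\tau}\propto\sqrt n$ \cite{ky}.

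{\it 4. Construction of exact solutions.}
To prove (ii), we show that the terms of the expansion in $\ga$ grow at most factorially. We then truncate the series and remove the exponentially small residual. The tools are adapted from known ones: Nagumo norms and Gevrey expansions \cite{crss,fs}, the reduction used for solutions of focusing equations concentrating on curves \cite{dkw,mmm}, and the complex form of the elliptic Cauchy problem \cite{gar}. Below, $C$ denotes constants independent of $\ga$ and of the parameter $\eps$.

We put
\[
a=a_b+B+\ga\al,\quad J=J_b+\ga j,\quad W=W_b+\ga w ,
\]
with the background taken at $Z=\ga\xi$. We impose $w=\al_\xi=0$ and $j=\beta(S)$ at $\xi=0$, and add a multiplier $\la(S)$ which must eventually vanish:
\begin{gather}
j=\beta+\!\int_0^\xi\!\big[(a^2W-a_b^2W_b)_S+2h(a^2-a_b^2)\big]d\xi,\nonumber\\
w=-\int_0^\xi\big(J/a^2-J_b/a_b^2\big)_S\,d\xi,\label{sys}\\
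\mathcal L\al+\la A_\xi=f_0+F_Jj+F_Ww+E .\nonumber
\end{gather}
Here $F_a$, $F_J$ and $F_W$ are evaluated on the soliton (\ref{sol}). With $\bar F=F(a_b+B,J_b,W_b)$, we have $f_0=(\bar F-B_{\xi\xi})/\ga$ and
\[
\begin{split}
E={}&[F(a,J,W)-\bar F]/\ga-F_a\al-F_Jj-F_Ww\\
&-\ga(\prt_Z^2a_b+a_{SS}).
\end{split}
\]
As a function of independent $\xi$ and $Z$, the difference $\bar F-B_{\xi\xi}$ decays exponentially in $\xi$ and vanishes at $Z=0$. Thus $f_0$ is regular at $\ga=0$.

We continue all given functions to a neighborhood of the closure of the complex rhombus
\[
d(S)\equiv1-|{\rm Re}\,S|/L_1-|{\rm Im}\,S|/L_2>0 .
\]
Take $L_1>L$ close to $L$ and $L_2$ small. Then $T$, $\ka$, $\int A_\xi^2d\xi$ and $A$ stay away from zero, and ${\rm Re}\,\ka\ge\sigma>0$.

For bounded $f$, the equation $\mathcal L\al+\la A_\xi=f$ has a unique bounded solution with $\al_\xi(0)=0$, and $\la=\int fA_\xi d\xi/\int A_\xi^2d\xi$. Indeed, let $q(\xi)$ be the even solution of $\mathcal Lq=0$ with $qA_{\xi\xi}-q_\xi A_\xi=1$, and put $\hat f=f-\la A_\xi$. Then
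\[
\al=q\int_\xi^\infty A_\xi\hat f\,d\xi+A_\xi\int_0^\xi q\hat f\,d\xi .
\]
For $\xi<0$ the first integral equals minus the integral from $-\infty$ to $\xi$. Since $A_\xi=O(|e^{-2\ka|\xi|}|)$ and $q=O(|e^{2\ka|\xi|}|)$, the kernel of $f\mapsto\al$ is bounded by $Ce^{-2\sigma|\xi-\tilde\xi|}$. An even $f$ gives an even $\al$ and $\la=0$.

Consider formal series $f=\sum_k\ga^kf^{[k]}(S,\xi)$, with coefficients holomorphic in $S$ and continuous in real $\xi$. With $b=\max(1,1/\sigma)$ and $0^0=1$, define
\begin{equation}\label{norm}
\|f\|=\sum_{k\ge0}\eps^k\sup_{S,\xi}\frac{d(S)^k\,|f^{[k]}(S,\xi)|}{(|\xi|+bk)^k}.
\end{equation}
Series of finite norm form a Banach algebra, because the product of the denominators for $k$ and $l$ does not exceed that for $k+l$. This algebra has three further properties.

(a) The operators $\ga$, $\ga\xi$, $\ga\prt_S$, $\ga\int_0^\xi$ and $\ga\prt_S\int_0^\xi$ have norms at most $C\eps$. Indeed, if $|f|\le d^{-k}$, Cauchy's inequality on a disk of radius $L_2d/[2(k+1)]$ gives $|f_S|\le C(k+1)d^{-k-1}$. The factor $k+1$ is absorbed either by the next denominator or by the integration in $\xi$.

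(b) The maps $f\mapsto\al$ and $f\mapsto\la$ are bounded uniformly in $\eps$. This follows from the kernel bound and from
\[
(|\tilde\xi|+bk)^k\le(|\xi|+bk)^ke^{|\xi-\tilde\xi|/b}.
\]

(c) For small $\eps$, a bounded function analytic in $Z=\ga\xi$ has norm $O(1)$ and differs from its value at $Z=0$ by $O(\eps)$. If it also decays exponentially in $\xi$, its integral from $0$ to $\xi$ and its product with $\xi$ have norm $O(1)$.

By (c), the terms of Eqs.~(\ref{sys}) that contain no unknowns have norm $O(1)$. Apart from $\beta$ and the triangular coupling $F_Jj+F_Ww$, every occurrence of an unknown on the right is accompanied by one of the small operators in (a).

Now replace each explicit $\ga$ by $t\ga$, with complex $t$. For $\|\beta\|\le R$ and $|t|\eps\le\eps_R$, with $\eps_R$ small, we substitute the first two equations into the third and obtain a contraction. Its fixed point and $\la$ are bounded analytic functions of $(\beta,t)$. Taylor's formula in $t$ gives, at $t=1$,
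\[
\la=\la_0+\la_1+\la_2(\beta).
\]
The remainder $\la_2$ contains only powers $\ga^k$ with $k\ge2$. By Cauchy's inequalities, its norm and its Lipschitz constant on $\|\beta\|\le R-1$ are at most $C_R\eps^2$.

At $t=0$, Eqs.~(\ref{sys}) are Eqs.~(\ref{first}) and (\ref{f1}) with the background subtracted. Hence $\la_0=\mathcal M/\int A_\xi^2d\xi$, which vanishes by Eq.~(\ref{law}). The solution $(\al,j,w)$ at $t=0$ depends on $\beta$ only through the even term $\beta(\prt_JA,1,0)$, where $\prt_J$ is taken along the soliton family at fixed $T$ and $\mu$.

At first order in $t$, the only term quadratic in $\beta$ comes from the second derivatives of $F$ in $E$. It is even and does not contribute to $\la$. Therefore
\[
\la_1=\ga(\mathcal D\beta-r),\qquad \mathcal D=p_1\prt_S+p_0 ,
\]
with known holomorphic functions $p_1$, $p_0$ and $r$. The derivative $\beta'$ enters exactly as if $(nV)'$ in Eq.~(\ref{first}) were increased by $\ga\beta'$ at fixed $T$. The Bernoulli relation gives $\prt(nV)/\prt V=\ka^2$, so Eq.~(\ref{M2}) yields
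\[
p_1=2T\Big/\Big(\ka\int A_\xi^2\,d\xi\Big)\neq0 .
\]
Let $\mathcal D^{-1}$ denote the inverse with zero value at $S=0$. The condition $\la=0$ is then satisfied if
\begin{equation}\label{beta}
\beta=\mathcal D^{-1}r-\mathcal D^{-1}\ga^{-1}\la_2(\beta).
\end{equation}
For $k\ge2$, integration along a ray from the origin gives $\int d^{-k}|dS|\le L_1d^{1-k}/(k-1)$. Also $(bk)^k/(k-1)\le4b\,[b(k-1)]^{k-1}$. Thus $\mathcal D^{-1}\ga^{-1}$ has norm at most $C/\eps$ on $\xi$-independent series starting at $\ga^2$.

Choose $R=\sup|\mathcal D^{-1}r|+2$. For small $\eps$, Eq.~(\ref{beta}) is a contraction on the unit ball about $\mathcal D^{-1}r$. We fix such an $\eps$. We now have a formal solution with $\la=0$, real for real $S$. The series $\al$, $j$, $w$ have finite norms, and by the equations so do $\al_{\xi\xi}$, $j_\xi$, $w_\xi$.

Next let $\ga$ be a small positive number. Fix $d_0<1-L/L_1$ and truncate the series at the order $N=\lfloor\eta/\ga\rfloor$. For $d\ge d_0>0$ and $\ga|\xi|\le\eta$, the $k$th terms are bounded by $C[(1+b)\eta/(\eps d_0)]^k$. We choose $\eta$ so small that this ratio is below $1/(2e)$ and the given functions are analytic for $|Z|\le e\eta$.

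The truncated sums then remain bounded when $\ga$ is replaced, at fixed $N$ and $\xi$, by any complex number of modulus at most $e\ga$. The same is true of the residuals of Eqs.~(\ref{amp}) and (\ref{cons}) on a slightly smaller $S$ domain. These residuals are analytic in that complex number and vanish to order $N$ at zero. By Schwarz's lemma they are $O(e^{-\eta/\ga})$ at the actual $\ga$.

With the truncated fields we define
\[
\phi=\frac1\ga\int_0^ST\,dS-\int_0^\xi\frac J{a^2}\,d\xi .
\]
Then $\ga\phi_S=W+O(\ga^{-1}e^{-\eta/\ga})$, and $ae^{i\phi}$ satisfies Eq.~(\ref{gp}) with a relative residual of the same order.

We seek the exact solution as $\psi=(a+\chi)e^{i\phi}$. Its conjugate is continued to complex $S$ as $(a+\chi^*)e^{-i\phi}$, with $\chi^*$ treated as a second unknown. Equation (\ref{gp}) becomes $(\prt_\xi^2+\ga^2\prt_S^2)(\chi e^{i\phi})=He^{i\phi}$, where
\[
\begin{split}
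H={}&2h\big[(a+\chi)^2(a+\chi^*)-a^3-(\mu+i\ga)\chi\big]\\
&+O(\ga^{-1}e^{-\eta/\ga}).
\end{split}
\]
For zero Cauchy data at $\xi=0$, d'Alembert's formula with the imaginary speed $i\ga$ gives
\begin{equation}\label{dal}
\chi=\frac{e^{-i\phi}}2\int_0^\xi\!d\tilde\xi\int_{\tilde\xi-\xi}^{\xi-\tilde\xi}\!(He^{i\phi})(S+i\ga\tau,\tilde\xi)\,d\tau ,
\end{equation}
together with the conjugate equation for $\chi^*$.

Consider these equations in the convex domain $|{\rm Re}\,S|<L'$, $|{\rm Im}\,S|+\ga|\xi|<2\delta$, with $L'$ slightly above $L$. This domain contains the integration triangle of each of its points. Since $\phi_\xi$ and $\ga\phi_S$ are bounded, the ratio of the exponentials in Eq.~(\ref{dal}) is at most $e^{C_1|\xi-\tilde\xi|}$ in modulus. In the norm $\sup e^{-\Lambda|\xi|}|\cdot|$ with $\Lambda>C_1$, the integral operator is therefore bounded by $(\Lambda-C_1)^{-2}$.

For $|\chi|,|\chi^*|\le1$, the function $H$ has a Lipschitz constant independent of $\ga$ and of small $\delta$. We choose first $\Lambda$ large and then $\delta\le\eta/(4\Lambda)$. The pair of equations is then a contraction on the ball of radius $\ga^{-2}e^{-\eta/\ga}$, where $|\chi|,|\chi^*|\le\ga^{-2}e^{-\eta/(2\ga)}$.

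By uniqueness, $\chi^*$ is the complex conjugate of $\chi$ for real $S$, so $\psi$ solves Eq.~(\ref{gp}). Equation (\ref{dal}) and Cauchy's inequality show that $\chi_\xi$ and $\chi_S$ are exponentially small too. Since the truncated $\al$, $j$, $w$ are bounded, $\mathcal E\le C\ga$. This proves (ii).

The same proof applies to an analytic loss profile $\ga\ell(X,Y)$, with $2V$ in Eq.~(\ref{law}) replaced by $2\ell V$. The case $\ell=0$ gives curved oblique solitons in a non-uniform atomic condensate.

{\it 5. Oblique solitons in the decaying flow.}
We now take $U=0$ and the supersonic flow along $x$ of Ref.~\cite{kk}. Let $m=M^2=u^2/n>1$, where $M$ is the local Mach number. Equations (\ref{hyd}) give
\begin{equation}\label{bg}
n=\frac{2\mu}{m+2},\quad uu_X=-n_X,\quad n_X=-\frac{2u}{m-1}.
\end{equation}
This flow is analytic, and $m$ increases downstream. We have $V=u\sin\theta$, $T=u\cos\theta$ and $d/dS=\cos\theta\,d/dX$. With $s=v^2=m\sin^2\theta$, Eq.~(\ref{law}) becomes
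\begin{equation}\label{theta}
\frac{d\ln\sin\theta}{d\ln n}=\frac32\,\frac{m-1+2\cos^2\theta}{3m+1-4s},
\end{equation}
or equivalently
\begin{equation}\label{abel}
\frac{ds}{dm}=\frac{2(2m+1)\,s(1-s)}{m(m+2)(3m+1-4s)} .
\end{equation}
Both $\ga$ and $\mu$ have dropped out, so one family of curves $s(m)$ describes all such flows.

The constants $s=0$ and $s=1$ solve Eq.~(\ref{abel}), and its denominator is positive for $m>1$, $s\le1$. Any initial value $0<s_1<1$ at $m_1>1$ thus gives an analytic solution with $0<s<1$ for all $m\ge m_1$. Conditions (\ref{ass}) hold along it. By (ii), every finite arc of this line carries an exact curved soliton for small enough $\ga$.

Moreover, $ds/dm>0$ everywhere. The soliton becomes shallower and its phase jump decreases downstream, while by Eq.~(\ref{theta}) the line turns towards the direction of the flow. In particular, $s={\rm const}$ violates Eq.~(\ref{law}) at every point. By (i), the lines proposed in Ref.~\cite{kk} cannot carry exact solutions with $\mathcal E=o(\sqrt\ga)$.

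To find the size of the effect, let $Q=s/(1-s)=\cot^2(\Theta/2)$. Then
\[
\frac{d\ln Q}{dm}=\frac{2(2m+1)}{m(m+2)(3m+1-4s)} .
\]
The right-hand side lies between its values at $s=0$ and $s=1$. Integrating these two values, we get for $m>m_1$
\begin{gather}
\frac{G_-(m)}{G_-(m_1)}<\frac{Q}{Q_1}<\frac{G_+(m)}{G_+(m_1)},\label{bounds}\\
G_-=\frac{m}{(m+2)^{3/5}(3m+1)^{2/5}},\quad
G_+=\Big[\frac{(m-1)^2}{m(m+2)}\Big]^{1/3}.\nonumber
\end{gather}
Both bounds are sharp. The lower one is approached as $s_1\to0$ and the upper one as $s_1\to1$. For deep solitons this gives the explicit law
\begin{equation}\label{deep}
\frac{v}{v_1}=\frac{u}{u_1}\left(\frac{3u_1^2+n_1}{3u^2+n}\right)^{1/5}\big[1+O(v_1^2)\big].
\end{equation}
Since $G_\pm$ have finite limits as $m\to\infty$, the ratio $v$ stays nearly constant if the flow is hypersonic from the start. Otherwise its change is of order unity, however small $\ga$ is. For example, between $M=1.44$ and $M=4$ the quantity $Q$ grows by a factor between $1.47$ and $1.79$, for every initial depth. As $m_1\to1$ and $m\to\infty$, the lower bound tends to $48^{1/5}\simeq2.17$.

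The line itself is given by the quadratures
\begin{equation}\label{shape}
\begin{split}
x&=x_1+\frac1{2\ga}\int_n^{n_1}\frac{m-1}{u}\,dn,\\
y&=y_1+\frac1{2\ga}\int_n^{n_1}\sqrt{\frac{s}{m-s}}\;\frac{m-1}{u}\,dn .
\end{split}
\end{equation}
Reference \cite{kk} corresponds to putting $s=s_1$ here. The true line with the same initial point and angle lies farther from the axis, by a distance of order $1/\ga$. For deep solitons the two slopes differ by the factor (\ref{deep}), which is at most about $1.26$ if $M_1=1.44$. Part of such a difference can be absorbed in the initial angle, so the position of the line is a less sensitive test than the phase jump.

{\it 6. Stability and comparison with experiment.}
We adopt the local criterion of Refs.~\cite{kp,kkpla,hi}, as was done in Ref.~\cite{kk}. According to it, the snake instability is convective for $M>M_{cr}(v)$. The calculations in those papers, partly numerical, give a function $M_{cr}$ that decreases from $1.44$ at $v=0$ to $1$ at $v=1$. We take this as an input.

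Along the soliton both $M$ and $v$ increase, so $M-M_{cr}(v)$ increases strictly. The absolutely unstable part, if present, is therefore a single initial segment. It ends at the root of $M=M_{cr}(v(M))$, which is smaller than the value $M_{cr}(v_1)$ used in Ref.~\cite{kk}. The upper estimate $x_{cr}\lesssim0.055\sqrt{n_1}/\ga$ of that paper thus survives the failure of its supposition. For solitons of non-zero $v_1$, the segment is shorter than that theory predicts.

In the experiment \cite{amo}, the solitons stayed deep over roughly the first $40\,\mu$m, and farther downstream their depth and phase jump decreased together. This is the trend required by Eq.~(\ref{abel}), and it is impossible for constant $v$. The agreement is only qualitative, because the pump in that measurement was a Gaussian spot and the flow was not the one in Eq.~(\ref{bg}). A direct test would be to plot $\cot^2(\Theta/2)$ against the local Mach number and compare it with the bounds (\ref{bounds}), which contain no adjustable parameters.

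The scope of our result is as follows. The exact solutions are constructed in a tube around the soliton and are not matched to the obstacle or the pump, so $v_1$ remains an input. We have not estimated $\ga_0$ and $\delta$, and we have made no simulations. The far tail, where $n$ becomes comparable with $\ga$, is not covered. The stability statements rest on the cited local criterion, whereas (i), (ii) and the bounds (\ref{bounds}) do not depend on it.

\end{document}
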